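\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\nre}{n_{\mathrm{re}}}
\newcommand{\nso}{n_{\mathrm{sol}}}
\newcommand{\sminus}{\smallsetminus}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Self-linking number in an arbitrary threefold]{Self-linking number of a real algebraic link in an arbitrary threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viro's self-linking number is a rigid isotopy invariant of real algebraic links in the projective space and the sphere. We determine all nonsingular real projective threefolds with oriented real part, and all homotopy classes of links in them, to which it extends. Apart from a classical obstruction, the only condition is that the real part have zero intersection number with the 3-cycles swept out by algebraic families of curves. The real part need not bound, and the condition is not topological. The same condition governs all dimensions congruent to 3 modulo 4.
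\end{abstract}

\maketitle

\section{Introduction}\label{sI}

A \emph{real algebraic link} in a real algebraic threefold $X$ is a nonsingular real algebraic curve $A\subset X$. Its real points form a smooth link $\R A\subset\R X$. A continuous family of such curves is a \emph{rigid isotopy}. For $X=P^3$, Viro \cite{V1,V2} proved that a signed count of the real double points of a plane projection, solitary points included, is invariant under rigid isotopy. This count is the self-linking number, later renamed the encomplexed writhe. It jumps by $\pm2$ when a component of $\R A$ passes through itself, and also when two conjugate imaginary branches meet at a real point. In any threefold, we call a rigid isotopy invariant with these jumps a \emph{self-linking number}. The signs are specified in Section~\ref{sA}.

Ekholm \cite{E} found a homological formula for Viro's invariant and treated projective spaces and spheres of higher dimension. Bj\"orklund \cite{Bj} studied it as an invariant of flexible links, and Mikhalkin and Orevkov \cite{MO} described the links on which it is maximal. Agostini and Kummer \cite{AK} extended it to curves in $P^3$ over other fields. At the end of \cite{V1} a version for $P^1$-bundles over surfaces is announced. In all these cases a multiple of $\R X$ bounds in $\C X$. Such a bounding chain underlies Ekholm's formula, and also its symplectic counterpart in \cite{ES}.

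In this paper we find exactly how far Viro's theorem extends. Throughout, $X$ is a nonsingular real projective threefold with $\C X$ connected and $\R X$ nonempty and oriented. A \emph{tube} is a 3-cycle in $\C X$ swept out by an algebraic family of complex curves as the parameter runs over a loop. Let $K$ be the real part of some real algebraic link in $X$. We prove that \emph{the real algebraic links with real part homotopic to $K$ have a self-linking number if and only if}
\begin{enumerate}
\item[(a)] \emph{the framed smooth links homotopic to $K$ have a self-linking number, and}
\item[(b)] \emph{$\R X$ has zero intersection number with every tube.}
\end{enumerate}
Sufficiency is Theorem~\ref{main}, where the invariant is given by a formula. Necessity is Theorem~\ref{conv}, and holds even if only irreducible curves are considered. Condition (a) is automatic when the components of $K$ are rationally null-homologous.

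Condition (b) is much weaker than the existence of a bounding chain. It holds for almost all hypersurfaces of degree at least 5 in $P^4$. It fails for the Fermat quintic, whose real part is $\R P^3$. For the cube of a real elliptic curve it holds exactly when the curve has no complex multiplication. In contrast with the case of $P^3$, the invariant can distinguish links whose complexifications are equivariantly isotopic. These statements are proved in Section~\ref{sE}. Higher dimensions are treated in Section~\ref{sG}.

\section{Self-linking of a nonalgebraic link in a 3-manifold}\label{sT}

Let $L$ be a closed oriented 3-manifold. A \emph{generic homotopy} of links is a smooth family $f_t$ of immersions of a closed 1-manifold in $L$ which are embeddings except at finitely many interior moments. At each of these moments there is exactly one pair $p\ne p'$ with $f_t(p)=f_t(p')$, and
\begin{equation}\label{D}
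D=\det(u,u',\delta)\ne0,\qquad \delta=\tfrac{d}{dt}\bigl(f_t(p)-f_t(p')\bigr).
\end{equation}
Here $u,u'$ are tangent vectors of the two branches, and the local coordinates are positively oriented. Note that $D$ does not depend on the order of the branches. If they belong to one component, direct $u,u'$ by an orientation of it, and give the double point the sign of $D$. Otherwise give it sign $0$. Let $\nre$ be the sum of these signs.

Let $\nu_t$ be a generic family of normal vector fields along the links $K_t$, with $\nu_0$ and $\nu_1$ nowhere zero. Near a zero choose positive coordinates, depending on $t$, in which the branch is the $x_1$-axis. The sign of the zero is that of the Jacobian of the last two components of $\nu$ with respect to $(t,x_1)$. Let $e$ be the sum of these signs.

Suppose first that the components are rationally null-homologous. Let $\lambda(K,\nu)$ be the sum, over the components of $K$, of the linking number of the component with its shift along $\nu$. A component crosses its shift twice near each of its double points and once near each zero of $\nu$, with the signs just defined. Hence
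\begin{equation}\label{top}
\lambda(K_1,\nu_1)-\lambda(K_0,\nu_0)=2\nre+e.
\end{equation}

In general, call a link $K$ \emph{admissible} if there is a real function $\lambda$ satisfying \eqref{top} on the links homotopic to $K$ equipped with nowhere zero normal fields. This is the meaning of condition (a). It is equivalent to the equality $2\nre+e=0$ for all closed generic homotopies starting at $K$. For a closed homotopy, $e$ is the Euler number of the normal bundle and does not depend on $\nu$.

Admissibility is a known question of 3-dimensional topology, studied by Chernov and Kaiser; see \cite{Ch}. All links in an irreducible atoroidal manifold are admissible. The knot $S^1\times\mathrm{pt}\subset S^1\times S^2$ is not.

\section{How algebraicity constrains a deformation}\label{sA}

From now on $L=\R X$. Let $Z$ be a smooth bundle over a segment or a circle whose fibers $Z_t$ are closed surfaces, with a fiberwise involution. Denote the fixed set by $\R Z$. Let $f\colon Z\to\C X$ be a smooth map which takes the involution to complex conjugation and immerses each $Z_t$ onto an algebraic curve $A_t$. Suppose that $f_t$ is an embedding except at finitely many interior moments, at each of which it identifies exactly one pair $p\ne p'$. By symmetry the double point lies in $L$, and $p,p'$ are either both real or conjugate. In the second case the double point is \emph{solitary}.

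At a solitary point define $D$ by \eqref{D} with $u'=\bar u$, using an equivariant local trivialization of $Z$ and real holomorphic coordinates on $X$. Both $u\wedge\bar u$ and $\delta$ are purely imaginary, so $D$ is real. Rescaling $u$ multiplies it by a positive number. We call $f$ a \emph{generic deformation} if $D\ne0$ at all double points. Its real part is then a generic homotopy. Let $\nso$ be the sum of the signs of $D$ at the solitary points.

A \emph{self-linking number} on a class of real algebraic links is a real function $w$ such that
\begin{equation}\label{jump}
w(A_1)-w(A_0)=2\nre+2\nso
\end{equation}
for every generic deformation whose nonsingular members belong to the class. In particular, $w$ is invariant under rigid isotopy.\footnote{The real points of a Hilbert scheme form a semialgebraic set. So a rigid isotopy can be made piecewise analytic, and then smooth by a change of parameter. It becomes a generic deformation without double points.} It can be made integer-valued by subtracting a constant on each set of links connected by such deformations. If $w$ takes values in $\R/q\Z$, with $q\in\Z$, we speak of a self-linking number \emph{modulo $q$}.

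An intersection point of an oriented 3-chain with $L$ is counted with the sign of the Jacobian of its imaginary part, in positive real coordinates. Orient $Z$ by $(t,x,y)$, where $x+iy$ is a holomorphic coordinate on the fiber. Following Ekholm \cite{E}, we push the curves off $L$. Choose $\nu$ along $\R Z$ as in Section~\ref{sT}, extend $i\nu$ to a vector field $V$ along $f$, and put $f^\epsilon=\exp(\epsilon V)$.

\begin{lem}\label{count}
For small $\epsilon>0$, the boundary of the chain $f^\epsilon$ misses $L$, and
$$f^\epsilon\cdot L=e-2\nso.$$
\end{lem}

\begin{proof}
An imaginary point mapped to $L$ has the same image as its conjugate. So $f^{-1}(L)$ consists of $\R Z$ and the preimages of the solitary points.

Near a point of $\R Z$ choose positive real holomorphic coordinates, depending on $t$, in which $f_t(z)=(z,0,0)$. Let $\nu^\perp$ be the last two components of $\nu$. Then
$$\Im f^\epsilon(t,x+iy)=\bigl(y+O(\epsilon),\ \epsilon\,[\nu^\perp(t,x)+O(|y|+\epsilon)]\bigr).$$
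Divide the last two components by $\epsilon$ and apply the implicit function theorem. The zeros of this map correspond to the zeros of $\nu$, with the same signs. They contribute $e$.

At a preimage of a solitary point put $u=\partial_x f$. The Jacobian of $\Im f$ is $J=\det(\Im\partial_tf,\Im u,\Re u)$. Since $u\wedge\bar u=2i\Im u\wedge\Re u$ and $\delta=2i\Im\partial_tf$, we get $D=-4J$. Each solitary point has two preimages, so these points contribute $-2\nso$.
\end{proof}

Algebraicity enters globally through tubes. Let $B$ be a nonsingular projective complex curve and $\Xi\subset B\times\C X$ an irreducible surface dominating $B$. As $b$ runs over a loop $\gamma\subset B$, the cycles $\Xi_b$ sweep out a class $\tau\in H_3(\C X;\Z)$. Such classes are the \emph{tubes}. Let $m(X)\ge0$ be the generator of the subgroup of $\Z$ generated by the numbers $\tau\cdot L$. Condition (b) says that $m(X)=0$.

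Fix a K\"ahler metric on $\C X$. Let $h$ be the harmonic 3-form with $\int_\Gamma h=\Gamma\cdot L$ for all 3-cycles $\Gamma$. The next lemma is an instance of Griffiths' theory of the Abel--Jacobi map \cite{G}.

\begin{lem}\label{AJ}
If $m(X)=0$, then $\int_Zf^*h=0$ for every generic deformation $f$.
\end{lem}

\begin{proof}
Write $h=\eta+\bar\eta$, where $\eta$ is closed and has components of types $(3,0)$ and $(2,1)$. For $\Xi$ as above, push the current $[\Xi]\wedge\eta$ forward to $B$. The result is closed and of type $(1,0)$, so it is a holomorphic form $\omega$. The integral of $h$ over the chain swept out along a path $\beta\subset B$ is $2\Re\int_\beta\omega$. Thus the periods of $2\Re\omega$ are numbers $\tau\cdot L$, and they vanish. It follows that $\omega=0$. Therefore any 1-cycle algebraically equivalent to zero bounds a chain over which the integral of $h$ is zero.

We may assume that the base of $f$ is $[0,1]$. The curves $A_t$ lie in one connected component of the Chow variety, so $A_t-A_0$ is algebraically equivalent to zero. Hence the integral of $f^*h$ over the part of $Z$ above $[0,t]$ is a period of $h$, that is, an integer. It is continuous in $t$ and vanishes at $t=0$.
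\end{proof}

\section{Real algebraic links in a threefold}\label{sM}

In place of a chain bounded by $L$ we use a 2-form $\psi$ on $\C X\sminus L$ such that
\begin{equation}\label{psi}
\int_{\partial\Gamma}\psi=\int_\Gamma h-\Gamma\cdot L
\end{equation}
for every 3-chain $\Gamma$ whose boundary misses $L$. To construct it, take a global angular form $\alpha$ of the normal bundle of $L$; it can be taken closed, because the rank is odd (see \cite[\S\S11--12]{BT}). Let $\chi$ be a function supported in a tubular neighborhood of $L$ and equal to $1$ near $L$. Then $-d(\chi\alpha)$ is a Thom form, so $h=-d(\chi\alpha)+d\beta$ for a smooth form $\beta$ on $\C X$. By Stokes' formula, $\psi=\beta-\chi\alpha$ satisfies \eqref{psi}.

Let $K$ be admissible, and fix $\lambda$ satisfying \eqref{top}. Let $A$ be a real algebraic link with $\R A$ homotopic to $K$. Choose a nowhere zero normal field $\nu$ along $\R A$, and shift $\C A$ along an extension $V$ of $i\nu$ as before. This gives surfaces $A^\epsilon\subset\C X\sminus L$. Put
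$$w(A)=\lambda(\R A,\nu)+\lim_{\epsilon\to+0}\int_{A^\epsilon}\psi .$$
The limit exists: by \eqref{psi}, the integrals for $0<\epsilon'<\epsilon$ differ by the integral of $h$ over a cylinder of volume $O(\epsilon)$.

\begin{thm}\label{main}
For any $X$ and any admissible $K$, the number $w(A)$ does not depend on $\nu$ and $V$, and under a generic deformation
$$w(A_1)-w(A_0)=2\nre+2\nso+\int_Zf^*h .$$
If $m(X)=0$, then $w$ is a self-linking number. In particular, it is invariant under rigid isotopy.
\end{thm}

\begin{proof}
Extend over $Z$ the fields $\nu$ and $V$ chosen at its two ends. Apply \eqref{psi} to $\Gamma=f^\epsilon$ and let $\epsilon\to0$. By Lemma~\ref{count}, the second summand of $w$ changes by $\int_Zf^*h-e+2\nso$. By \eqref{top}, the first changes by $2\nre+e$. Their sum is the asserted expression. For a constant deformation it is zero, which proves the independence of $\nu$ and $V$. The last assertion follows from Lemma~\ref{AJ}.
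\end{proof}

By \eqref{psi}, another choice of $\psi$ adds to $w(A)$ a linear function of the homology class of $\C A$. For $X=P^3$ we have $h=0$, and $\psi$ can be chosen so that its integral is Ekholm's shade number. With the classical $\lambda$, the number $w$ is then Viro's invariant by \cite[Theorem 2.11]{E}.

\section{When there is no self-linking number}\label{sC}

Call a real algebraic link $A$ \emph{irreducible} if $\C A$ is connected. To prove that (a) and (b) are necessary, we realize each obstruction by a closed deformation of irreducible links.

\begin{thm}\label{conv}
Let $K$ be the real part of a real algebraic link in $X$.
\begin{enumerate}
\item If the irreducible links with real part isotopic to $K$ have a self-linking number modulo $q$, then $2m(X)\in q\Z$. In particular, if they have a self-linking number, then $m(X)=0$.
\item If the irreducible links with real part homotopic to $K$ have a self-linking number, then $K$ is admissible.
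\end{enumerate}
\end{thm}

The links will be projections of zero loci in projective bundles over $X$. Similar methods of producing nonsingular subvarieties were used by Kleiman \cite{Kl} and by Koll\'ar and Voisin \cite{KV}. We need a version for real families with prescribed real part. With Section~\ref{sG} in mind, we write $k$ for the dimension of a link and $2k+1$ for that of $X$. For now $k=1$.

Let $T$ be a nonsingular real projective variety and $S\subset\R T$ a smoothly embedded circle. Let $\pi\colon W\to T\times X$ be a smooth projective real morphism with connected fibers of dimension $N$. Denote by $W_t$ and $W_S$ the parts of $W$ over $t\in T$ and over $S$. Let $Q=Q'\oplus Q''$ be a real algebraic vector bundle on $W$ of rank $R=N+k+1$. Let $M$ be an ample real line bundle whose real part over $\R W$ is topologically trivial. Put
$$Q_{a,b}=(Q'\otimes M^a)\oplus(Q''\otimes M^b),\qquad
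P(a,b)=\bigl\langle c_R(Q_{a,b}),[\pi^{-1}(S\times L)]\bigr\rangle .$$
Then $P$ is a polynomial with integer coefficients.

\begin{lem}\label{approx}
Let $g$ be a smooth section of the real part of $Q$ over $\R W_S$, transversal to zero on each $\R W_t$. Suppose that its zero sets project to a closed generic homotopy of links in $L$. Then for all large $a,b$ there is a closed generic deformation $f$ of irreducible links whose real part is $C^2$-close to this homotopy, with $f\cdot L=\pm P(a,b)$.
\end{lem}

\begin{proof}
Trivialize the real part of $M$, and extend $g=(g',g'')$ smoothly to $\R W$. Let $z_i$ be a basis of real sections of a very ample power $M^c$, and put $\rho=\sum z_i^2$. The functions $z_iz_j/\rho$ embed $\R W$ in a Euclidean space. By Weierstrass' theorem, any smooth function on $\R W$ is, for all large $l$, $C^2$-close to a real section of $M^{2cl}$ divided by $\rho^l$. If $Q'\otimes M^{a_0}$ is globally generated, then $g'$ is a combination of its real sections with smooth coefficients. Approximate these coefficients, let $a_0$ run over the residues modulo $2c$, and treat $g''$ in the same way. For all large $a,b$ we obtain a nonempty open set of real sections $s$ of $Q_{a,b}$ whose real zeros over $S$ are transversal on each $\R W_t$ and close to those of $g$.

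For large $a,b$, the bundle $Q_{a,b}$ is ample, and its sections take arbitrary 1-jets at any four points. Real sections therefore take arbitrary conjugation-invariant collections of such jets. By Sard's theorem, for generic $s$ each of the following configurations in $W_t$, with $t\in S$ variable, occurs in the real dimension indicated.
\begin{enumerate}
\item[(i)] An imaginary zero at which $ds|_{TW_t}$ is not surjective: $(2k+1)-2(k+1)=-1$.
\item[(ii)] An imaginary zero at which $ds|_{\ker d\pi}$ is not injective: $(2k+1)-2(k+2)=-3$.
\item[(iii)] Two zeros over one imaginary point of $X$: $1+2(2k+1)+4N-4R=-1$.
\item[(iv)] A conjugation-invariant set of $j$ zeros over one point of $L$, for $j=2,3,4$: $(2k+2)+jN-jR=(2-j)(k+1)$.
\item[(v)] Two invariant pairs of zeros over two distinct points of $L$: $-1$, as in (iii).
\end{enumerate}
Thus only (iv) with $j=2$ occurs, and it occurs transversally.

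Let $Z$ be the set of complex zeros of $s$ over $S$, and $f$ its projection to $\C X$. Then $Z\to S$ is a bundle and each $f_t$ is an immersion. This follows from (i) and (ii) at imaginary points, and from closeness to $g$ at real points. By (iii)--(v), each $f_t$ has at most one double point. At a solitary point, transversality in (iv) means that $f$ is transversal to $L$, so $D=-4J\ne0$. At the other double points $D\ne0$ by closeness to the given homotopy. The double points are thus isolated, and by compactness finite in number. So $f$ is a generic deformation.

The zero locus of a section of an ample bundle on a connected projective manifold is connected if the rank is less than the dimension \cite[Theorem 7.1.1]{La}. Hence each $Z_t$ is connected. Finally, $Z$ is dual in $W_S$ to $c_R(Q_{a,b})$, which gives $f\cdot L=\pm P(a,b)$.
\end{proof}

We also need to present $K$ as a zero set. Let $K=\R A$. The ideal sheaf of $A$ has a real presentation
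$$0\to F\to G\to I_A\to0,$$
where $G$ is a sum of $r\ge5$ real line bundles. Since $A$ is nonsingular of codimension 2, the sheaf $F$ is a bundle of rank $r-1$. The map $F\to G$ is injective on the fibers outside $A$. Near a point of $A=\{x_2=x_3=0\}$ it is the direct sum of an isomorphism and the map $(x_2,x_3)\colon\cO\to\cO^2$. Let $P(F)$ be the bundle of lines in $F$. The composition $\cO_F(-1)\to F\to G$ is a real section $\phi$ of $G\otimes\cO_F(1)$. By the local description, it vanishes transversally along a curve which projects isomorphically onto $A$.

\begin{proof}[Proof of Theorem~\ref{conv}\,(1)]
Let $\tau$ be the tube given by $\Xi\subset B\times\C X$ and $\gamma\subset B$. We must show that $2\tau\cdot L\in q\Z$. Simple closed curves generate $H_1(B)$, so we may assume that $\gamma$ is simple.

Take an ample line bundle $H_B\boxtimes H_X$ with $H_X$ real. Resolve $\cO_\Xi$ by sums of its powers until the kernel is a nonzero vector bundle $E$, of rank $v+1$, say. The first Chern class of a real bundle is torsion on $L$. Hence on $\gamma\times L$ we have $c(E)=c(\cO_\Xi)^{\pm1}$ in rational cohomology. Now $c_1(\cO_\Xi)=0$ and $c_2(\cO_\Xi)=-[\Xi]$ \cite[Example 15.3.1]{F}. So on $\gamma\times L$ the rational Segre classes of $E$ satisfy
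\begin{equation}\label{segre}
s_1(E)=0,\qquad \langle s_2(E),[\gamma\times L]\rangle=\pm\tau\cdot L .
\end{equation}

Let $T=B\times\bar B$, with the real structure interchanging the factors. Then $\R T=B$, and we take $S=\gamma$. Pull $E$, $F$ and $G$ back to $T\times X$, and let $\bar E$ be the image of $E$ under the real structure. Over $S\times L$ it is the complex conjugate bundle of $E$. Let $W$ be the fiber product of $P(F)$, $P(E)$ and $P(\bar E)$ over $T\times X$. Its real structure interchanges the last two factors. Put
\begin{align*}
Q&=\bigl(G\otimes\cO_F(1)\bigr)\oplus\bigl(\cO_E(1)\oplus\cO_{\bar E}(1)\bigr)^{\oplus v},\\
M&=\cO_F(2)\otimes\cO_E(1)\otimes\cO_{\bar E}(1)\otimes H^2,
\end{align*}
where $H$ is a sufficiently ample real line bundle on $T\times X$. Then $M$ is ample. Its real part is trivial, since $M$ is a product of squares and of a line bundle with its conjugate. Let $Q'$ consist of the first two summands of $G\otimes\cO_F(1)$, and let $Q''$ consist of the rest of $Q$.

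The manifold $\R W_S$ is the fiber product over $S\times L$ of the real projectivization of $F$ and the complex projectivization of $E$. The real part of $\cO_E(1)\oplus\cO_{\bar E}(1)$ is $\cO_E(1)$, regarded as a plane bundle. Choose smooth sections $\ell_1,\dots,\ell_v$ of $E^*$ over $S\times L$ which are independent along the surface $S\times K$. Generic sections will do, since they are dependent in real codimension 4. The section $g=(\phi,\ell_1,\dots,\ell_v)$ satisfies the hypotheses of Lemma~\ref{approx}, with the constant homotopy of $K$.

The resulting closed deformations have $\nre=e=0$, and their real parts are isotopic to $K$. By Lemma~\ref{count}, $2\nso=\pm P(a,b)$. By \eqref{jump}, $P(a,b)\in q\Z$ for all large $a,b$. Since $P$ has integer coefficients, this holds for all integers $a,b$.

It remains to compute $P(1,0)$. Let $\zeta,\xi,\bar\xi$ be the first Chern classes of $\cO_F(1)$, $\cO_E(1)$, $\cO_{\bar E}(1)$. Over $S\times L$ we have, rationally,
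$$c_R(Q_{1,0})=(3\zeta+\xi+\bar\xi)^2\,\zeta^{r-2}\xi^v\bar\xi^v .$$
Integration along the fibers takes $\zeta^{r-2+i}\xi^{v+j}\bar\xi^{v+l}$ to $s_i(F)s_j(E)s_l(\bar E)$. The three classes $s_1$ vanish. So does $s_2(F)$, which is pulled back from the 3-manifold $L$. What remains is $s_2(E)+s_2(\bar E)=2s_2(E)$. By \eqref{segre}, $P(1,0)=\pm2\tau\cdot L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}\,(2)]
Take a closed generic homotopy starting at $K$. We must show that $2\nre+e=0$. We may replace the homotopy by an iterate, and insert pauses at its end.

Let $Y$ be the real part of $P(F)$. It has dimension $r+1$ and is a bundle over $L$ with fiber $\R P^{r-2}$. Put $Q=G\otimes\cO_F(1)$, and let $\tilde K\subset Y$ be the real zero set of $\phi$. After iteration, the homotopy returns each component of $K$ to itself with its orientation, so we may regard it as a loop of maps $K\to L$. This loop permutes the homotopy classes of lifts of $K$ to $Y$. There are finitely many of them, since $\pi_1(\R P^{r-2})$ is finite. Hence an iterate lifts to a loop starting at $\tilde K$. A small shift along the fibers near the double points makes it a loop of embeddings.

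Extend this loop to an isotopy of $Y$, covered by automorphisms of the real part of $Q$. Let $\Pi$ be the set of components of the space of smooth sections that vanish transversally and exactly on $\tilde K$. The final automorphism permutes $\Pi$. We claim that $\Pi$ is finite.

The derivative of such a section along $\tilde K$ has finitely many homotopy classes, since $\pi_0$ and $\pi_1$ of $GL_r(\R)$ are finite. Sections with homotopic derivatives can be made to agree near $\tilde K$. The obstructions to a homotopy between them then lie in the groups
$$H^i\bigl(Y,\tilde K;\pi_i(S^{r-1})\bigr),\qquad i=r-1,\ r,\ r+1,$$
with local coefficients. It suffices to show that these groups are finite. For $i>r-1$ the coefficients are $\Z/2$. For $i=r-1$ the subspace $\tilde K$ can be omitted. By Poincar\'e duality the group is then $H_2(Y)$ with integer coefficients twisted by $w_1(Y)+w_1(Q)$. On a fiber this class equals $(r-1)x+rx=x$, where $x$ generates $H^1(\R P^{r-2};\Z/2)$. The rational homology of $\R P^{r-2}$ twisted by $x$ vanishes in degrees below $r-2$, and $r-2\ge3$. By the Serre spectral sequence the group is finite. The claim is proved.

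Thus a further iterate returns $\phi$ to its own component. Closing up the path of sections, we obtain $g$ as in Lemma~\ref{approx}, with $T=P^1$, $S=\R P^1$, $W=T\times P(F)$, $Q''=0$ and $M=\cO_F(2)\otimes H^2$. The lemma gives a closed deformation $f$ with the same $\nre$ and $e$ as our iterate. By part (1), $m(X)=0$. So $f\cdot L=\int_Zf^*h=0$ by Lemma~\ref{AJ}, and $e=2\nso$ by Lemma~\ref{count}. Now \eqref{jump} gives $2\nre+e=2\nre+2\nso=0$.
\end{proof}

\section{Real algebraic links in particular threefolds}\label{sE}

First we check that the self-linking number, whenever it exists, is nontrivial within every smooth isotopy class.

\begin{prop}\label{many}
Let $m(X)=0$, and let $K$ be admissible and the real part of a real algebraic link. For every $j$ there are irreducible links $A_0,\dots,A_j$ with real parts isotopic to $K$, lying in one connected family of nonsingular complex curves, such that $w(A_i)=w(A_0)+2i$. Consecutive links differ by passage through one solitary double point.
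\end{prop}

\begin{proof}
Use $P(F)\to X$ and $\phi$ from Section~\ref{sC}. Choose imaginary points $p_1,\dots,p_j$ of $P(F)$ over distinct points of $L\sminus K$. A suitable sum of squares $\rho$ of real sections of an ample line bundle vanishes at the $p_i$ and at no real point. For large $l$, perturb $\rho^l\phi$ generically among the real sections vanishing at the $p_i$. Call the result $s_0$.

Repeat the dimension count of Lemma~\ref{approx} without the parameter $t$, using jets at $2j+4$ points. Now (iv) has negative dimension also for pairs. The derivative of $s_0$ at $p_i$ is generic. There are no further zeros in the fiber containing $p_i$ and $\bar p_i$, because $N<R$. So the zero curve of $s_0$ projects to an immersed irreducible curve with exactly $j$ double points, all solitary and with distinct tangents.

For real sections $s$ near $s_0$, the branch near $p_i$ meets $L$ exactly when one smooth equation $t_i(s)=0$ holds. The differentials $dt_i$ are independent, since the values $s(p_i)$ can be varied independently. Cross the hypersurfaces $t_i=0$ one at a time, each in the direction for which $D>0$. This gives the links $A_i$. The complex sections that define embedded curves form a Zariski open subset of a vector space, which is connected.
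\end{proof}

Next we compute $m(X)$ in examples. Let $m_0(X)\ge0$ generate the group of the numbers $\Gamma\cdot L$, where $\Gamma$ runs over all 3-cycles. Thus $m_0(X)=0$ exactly when a multiple of $L$ bounds, and then $m(X)=0$. If $X$ is rationally connected, for instance Fano, the tubes generate $H_3(\C X;\Z)$ modulo torsion by a theorem of Voisin \cite[Corollary 0.3]{Vo}. So $m(X)=m_0(X)$ in this case.

For the $P^1$-bundles mentioned in \cite{V1}, twice $L$ bounds the union of the halves of the real fibers, so (b) holds. But (a) cannot be dropped. In the product of $P^1$ and the 2-sphere, no function on the irreducible knots homotopic to $\R P^1\times\mathrm{pt}$ satisfies \eqref{jump}.

For other threefolds $m(X)$ depends on the complex structure.

\begin{cor}\label{hyp}
Almost every real hypersurface $X\subset P^4$ of degree $d\ge5$ with oriented real part has $m(X)=0$. For odd $d\ge3$, the Fermat hypersurface $X_0=\{x_0^d+\dots+x_4^d=0\}$ has $\R X_0\cong\R P^3$ and $m(X_0)=1$. Thus, for odd $d\ge5$, links in $X_0$ have no self-linking number, while links in almost every small perturbation of $X_0$ have one.
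\end{cor}

\begin{proof}
For $d\ge5$, outside a countable union of proper subvarieties of the space of complex hypersurfaces, the Abel--Jacobi map vanishes on cycles algebraically equivalent to zero \cite{G}. Equivalently, all tubes are rationally null-homologous. The real points of these subvarieties form a set of measure zero.

The map $x_i\mapsto x_i^d$ is a homeomorphism of $\R X_0$ onto a hyperplane. Let $\mu=\exp(2\pi i/d)$ and $B=X_0\cap\{x_0=x_1=0\}$. The lines joining $(1:-\mu:0:0:0)$ to the points of $B$ lie in $X_0$. Let $\gamma$ be the image of the circle $\R B$ under $x_3\mapsto\mu x_3$. The only real point of the tube over $\gamma$ is $(0:0:1:0:-1)$. In the local coordinates $(x_0,x_1,x_3)$ the tube is $\{(z,-\mu z,\mu t):z\in\C,\ t\in\R\}$, which is transversal to $\R^3$. So $m(X_0)=1$. Finally, all links in $\R P^3$ are admissible.
\end{proof}

\begin{cor}
Let $C$ be a real elliptic curve and $X=C^3$, with a translation-invariant orientation of $\R X$. Then $m(X)=0$ if and only if $C$ has no complex multiplication.
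\end{cor}

\begin{proof}
Write $\C C=\C/\Lambda$ with the standard conjugation. Suppose that $\mu\Lambda\subset\Lambda$ for some $\mu\notin\R$. Translate the curve $\{(z,\mu z,0)\}$ along the circle $\{(0,0,it)\}$. The resulting tube is a subtorus transversal to $L$. It meets $L$, and all the intersection points have the same sign. So $m(X)\ne0$.

The class dual to $L$ lies in $\mathrm{Sym}^3H^1(\C C)\subset H^3(\C X)$. Without complex multiplication the Hodge group of $C$ is $SL_2$, so this rational Hodge structure is simple. It contains $H^{3,0}$. A surface $\Xi$ induces a morphism of Hodge structures $H^3(\C X)\to H^1(B)(-1)$, which kills $H^{3,0}$ and hence all of $\mathrm{Sym}^3H^1$. So $m(X)=0$.
\end{proof}

Call two links \emph{flexibly isotopic} if their complexifications are joined by an isotopy of conjugation-invariant smooth surfaces which are holomorphic near their real points. In $P^3$ such links have the same self-linking number, see \cite{Bj}. In general the invariant of Theorem~\ref{main} is finer.

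\begin{cor}
Let $X$ be a small perturbation of the Fermat hypersurface of odd degree $d\ge5$, with $m(X)=0$. Then the links $A_0,\dots,A_j$ of Proposition~\ref{many} are flexibly isotopic, although their self-linking numbers are distinct.
\end{cor}

\begin{proof}
The space $\C X\sminus L$ is simply connected, because $\C X$ is and $L$ has codimension 3. As in $X_0$, some 3-cycle meets $L$ once. So the meridian sphere of $L$ is null-homologous in $\C X\sminus L$, and by Hurewicz' theorem it is null-homotopic.

Consider the embeddings just before and just after a solitary double point. After a small flexible isotopy they agree outside two conjugate discs, and on each disc they differ by a meridian sphere. So they are homotopic on one disc, relative to its boundary, in $\C X\sminus L$. Project this homotopy to the quotient of $\C X\sminus L$ by conjugation, which is a 6-manifold. Since $2+2+1<6$, in general position it becomes an isotopy that misses the rest of the surface. Its lift is a flexible isotopy.
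\end{proof}

\section{Higher dimensions and finite moduli}\label{sG}

Let $k$ be odd, and let $X$ be as before but of dimension $2k+1$. By a link we now mean a nonsingular real subvariety of dimension $k$ whose real components are orientable and rationally null-homologous in $L=\R X$. Tubes are the $(2k+1)$-cycles swept out by families of $k$-dimensional subvarieties. Replace \eqref{D} by
$$D=\det(u_1,\dots,u_k,u'_1,\dots,u'_k,\delta),$$
where $u_i$ and $u'_i$ are tangent bases of the branches, conjugate to each other at a solitary point. Put $\theta=(-1)^{(k-1)/2}$, and give a solitary point the sign of $\theta D$; the same factor appears in \cite[Definition 2.7]{E}. A self-linking number is again defined by \eqref{jump}.

\begin{thm}
Links in $X$ have a self-linking number if and only if $\R X$ has zero intersection number with every tube. If this condition fails, there is no self-linking number even on the irreducible links whose real part is an unknotted sphere in a ball.
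\end{thm}

\begin{proof}
Nowhere zero normal fields exist, since the normal bundle has rank $k+1>k$. Give a zero of $\nu$ the sign of $\partial\nu^\perp/\partial(t,x_1,\dots,x_k)$. Normalize linking numbers so that a crossing changes them by the sign of $D$. Then \eqref{top} holds as before.

In Lemma~\ref{count}, reordering the coordinates $x_1,y_1,\dots,x_k,y_k$ multiplies the contribution of each zero by $\theta$. At a solitary point $D=\theta(2i)^{k+1}J=-2^{k+1}J$. Hence $f^\epsilon\cdot L=\theta(e-2\nso)$. In Lemma~\ref{AJ}, let $\eta$ be the sum of the components of $h$ of holomorphic degree greater than $k$. Its push-forward to $B$ is again of type $(1,0)$. The proof of Theorem~\ref{main} now shows that $\lambda+\theta\lim\int_{A^\epsilon}\psi$ is a self-linking number when the condition holds.

For the converse, Lemma~\ref{approx} was proved for all $k$. Repeat the proof of Theorem~\ref{conv}\,(1) with $F=\cO$ and $Q'=G=\cO^{k+1}$. For $\phi$ take a smooth map $L\to\R^{k+1}$ which equals $(|x|^2-1,x_{k+2},\dots,x_{2k+1})$ near the unit ball of a chart and has positive first component outside this ball. The bundle $E$ is trivial over the product of $S$ and the ball, so the $\ell_i$ exist. By \cite[Example 15.3.1]{F}, $c_i(\cO_\Xi)=0$ for $0<i\le k$, and $c_{k+1}(\cO_\Xi)=\pm k!\,[\Xi]$. Thus $c_R(Q_{1,0})=(\xi+\bar\xi)^{k+1}\xi^v\bar\xi^v$ integrates along the fibers to $s_{k+1}(E)+s_{k+1}(\bar E)$. As $k+1$ is even, the two terms are equal, and $P(1,0)=\pm2\,k!\,\tau\cdot L$. If a self-linking number exists, this number is zero.
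\end{proof}

Finally, return to threefolds. When $m(X)\ne0$, a residue of the invariant survives. For a closed deformation in an admissible class, \eqref{top} and Lemma~\ref{count} give $2\nre+2\nso=-f\cdot L$. This number is even and divisible by $m_0(X)$. So there is a self-linking number modulo the least common multiple of $2$ and $m_0(X)$. By Theorem~\ref{conv}\,(1), any possible modulus divides $2m(X)$. For rationally connected $X$ the largest modulus is therefore $2m(X)$ when $m(X)$ is odd. When $m(X)$ is even and nonzero it is either $m(X)$ or $2m(X)$, and we do not determine which.

\end{document}
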